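\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Dispersion for Schr\"odinger Operators with Finite-gap and Infinite-gap Potentials on $\R^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a dispersive estimate for one-dimensional reflectionless potentials whose spectral gaps satisfy a separation condition. The potential need not be periodic, and the spectrum may be a Cantor set. With $N$ gaps the bound is $(N/t)^{1/3}$. If the $j$-th longest gap has length $O(j^{-1/\alpha})$, it is $t^{-\frac{1-\alpha}{3-\alpha}}$. Both bounds are optimal.
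\end{abstract}

\section{Introduction}

Let $V$ be a bounded real function on $\R$. The dispersion of solutions of
\begin{equation}
\frac1i\partial_t\psi=H\psi,\qquad H=-\frac{d^2}{dx^2}+V(x),
\end{equation}
is measured by $D(t)=\|e^{itH}\|_{L^1\to L^\infty}$. The free rate is $t^{-1/2}$, and it persists on the continuous subspace when $V$ decays fast enough (\cite{We}, \cite{GS}).

Spectral gaps slow the decay. For the one-gap Lam\'e potential, Cai \cite{Cai} proved the upper bound $t^{-1/4}$ for all periods, the upper bound $t^{-1/3}$ for generic periods, and the lower bound $t^{-1/3}$. The bound $t^{-1/3}$ holds for periodic potentials with finitely many gaps by Firsova \cite{Fi}, and for all smooth periodic potentials by Cuccagna \cite{Cu}. Both rely on Korotyaev's analysis of the band functions \cite{Ko}, which also treats finite-band potentials.

On the lattice, the rate $t^{-1/3}$ for periodic operators is due to Damanik, Fillman and Young \cite{DFY}. The closest results without periodicity also concern the lattice. They give $t^{-1/3+\epsilon}$ for small analytic quasi-periodic potentials (Bambusi and Zhao \cite{BZ}) and for limit-periodic operators with super-exponentially good periodic approximations (Black, Damanik, Fillman and Young \cite{BDFY}). The latter proof uses a bound $e^{Cq}t^{-1/3}$ for period $q$.

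Here we drop periodicity and estimate $D(t)$ in terms of the spectrum alone. After adding a constant to $V$, write the spectrum as
$$\Sigma=[0,\infty)\setminus\bigcup_{j\ge1}G_j,\qquad G_j=(a_j,b_j),\qquad \gamma_j=b_j-a_j,\qquad\gamma_1\ge\gamma_2\ge\cdots,$$
and put $G_0=(-\infty,0)$. There may be finitely or infinitely many gaps. Let $\cR(\Sigma)$ be the set of bounded potentials with spectrum $\Sigma$ that are \emph{reflectionless}, meaning that their Weyl functions satisfy $m_+(E+i0)=-\overline{m_-(E+i0)}$ a.e.\ on $\Sigma$. With one gap, these are the potentials of \cite{Cai} and their translates. With finitely many gaps, they are the finite-gap potentials, which in general are only quasi-periodic. All periodic potentials are reflectionless.

We assume that for some $0<\sigma<1$ and $B\ge1$,
\begin{equation}\label{H}
\sum_{j\ge1}\gamma_j^{1-\sigma}\le B,\qquad \dist(G_i,G_j)\ge B^{-1}\gamma_j^{1-\sigma}\quad(0\le i<j).
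\end{equation}
Conditions of this kind go back to Craig \cite{Cr}. Every finite-gap set satisfies \eqref{H}. Only the shorter of two gaps enters the separation condition, so Cantor sets are allowed. The spectra of small analytic quasi-periodic potentials with Diophantine frequency are examples \cite[Theorem G]{DGL}. For $\gamma>0$ define
$$N(\gamma)=\max\Big(1,\ \sup_{p\ge0}\#\{j:\gamma_j\ge\gamma,\ p\le\sqrt{a_j}<p+1\}\Big),\qquad \Gamma(\gamma)=\sum_{\gamma_j<\gamma}\gamma_j .$$

\begin{theorem}\label{main}
Assume \eqref{H} and let $V\in\cR(\Sigma)$. For all $t\ge1$ and $\gamma>0$,
\begin{equation}\label{est}
D(t)\le C\Big[\Big(\frac{N(\gamma)}t\Big)^{1/3}+\Gamma(\gamma)^{1/2}\Big],
\end{equation}
where $C$ depends only on $\sigma$ and $B$.
\end{theorem}

\begin{cor}\label{cor}
Under the same assumptions, the following hold for $t\ge1$.
\begin{enumerate}
\item[(a)] If $N(\gamma)\le N$ for all $\gamma$, then $D(t)\le C(N/t)^{1/3}$. In particular $D(t)=O(t^{-1/3})$ for every finite-gap potential, periodic or not.
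\item[(b)] If $\gamma_j=O(j^{-1/\alpha})$ with $0<\alpha<1$, then $D(t)=O\big(t^{-\frac{1-\alpha}{3-\alpha}}\big)$.
\end{enumerate}
\end{cor}

For (a), let $\gamma\to0$. For (b), take $\gamma=t^{-2/(3-\alpha)}$ and use $N(\gamma)=O(\gamma^{-\alpha})$ and $\Gamma(\gamma)=O(\gamma^{1-\alpha})$.

Part (a) contains the long-time estimates of \cite{Cai}, \cite{Fi} and \cite{Cu}. Indeed, let $V\in H^s_{loc}$, $s>1/2$, have period $T$. Its $m$-th gap in order of energy lies within $O(1)$ of $(\pi m/T)^2$, and the lengths are square summable with weight $m^{2s}$ \cite{KM}. Hence \eqref{H} holds and $N(\gamma)$ is bounded.

\begin{theorem}\label{opt}
\begin{enumerate}
\item[(a)] Let $0<\alpha<1$ and let $\epsilon_j$ be nonincreasing with $0<\epsilon_j\le j^{-1/\alpha}$. There are a set $\Sigma$ satisfying \eqref{H} with $\gamma_j\le\epsilon_j$, a potential $V\in\cR(\Sigma)$, a constant $c>0$, integers $N_m\to\infty$, and times $t_m$ comparable to $N_m^{-1/2}\epsilon_{N_m}^{-3/2}$, such that
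\begin{equation}\label{low}
D(t_m)\ge c\,(N_m/t_m)^{1/3}.
\end{equation}
Moreover, \eqref{low} holds for a potential $V_m$ with at most $N_m$ gaps, satisfying \eqref{H} with constants independent of $m$.
\item[(b)] For every finite-gap potential with at least one gap, $\liminf_{t\to\infty}t^{1/3}D(t)>0$.
\item[(c)] For every $\eta>0$ there is a reflectionless potential, with exponentially decaying $\gamma_j$ and satisfying \eqref{H} with $\sigma=0$, for which $D(t)\ne O(t^{-\eta})$.
\end{enumerate}
\end{theorem}

Thus the factor $N^{1/3}$ in Corollary~\ref{cor}(a) is optimal. The choice $\epsilon_j=j^{-1/\alpha}$ shows that the rate in Corollary~\ref{cor}(b) is attained along a sequence of times. No condition on the decay of the $\gamma_j$ guarantees the rate $t^{-1/3}$ when there are infinitely many gaps. Finally, $\sigma>0$ cannot be relaxed to $\sigma=0$.

The phase in the kernel of $e^{itH}$ has an inflection point in every bounded band, so estimating the bands one at a time loses too much. Our main tool is Lemma~\ref{level}. It bounds the set where the group velocity is nearly constant, however many bands that set meets.

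\section{Preliminaries}

Until the end of Section~4 we assume that there are finitely many gaps. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $\sigma$ and $B$. Put
$$\delta=\sigma/100,\qquad\gamma_0=\max(1,\gamma_1),\qquad d_j(z)=\dist(z,G_j),\qquad\xi_j=\gamma_j/d_j .$$
Let $\ell_0=1$ and $\ell_j=c_0\gamma_j^{1-\delta}$, where $c_0$ is so small that $\ell_j\le1$ and $\ell_j\le\frac12\dist(G_i,G_j)$ for $i<j$. Define
$$T_j=\{E\in\R:d_j(E)\le\ell_j\},\qquad \Pi_{m,l}=\prod_{m\le i<l}(1+\xi_i(a_l)).$$

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(i)] $\sum_{i:E\notin T_i}\xi_i(E)\lesssim1$ for all $E$, and $\sum_{i>j}\gamma_i/\dist(G_i,G_j)\lesssim1$ for all $j\ge0$.
\item[(ii)] For $j\ge1$ we have $\sum_{i<j}\min(1,\xi_i)\lesssim\log\log(10+1/\gamma_j)$ on $T_j$, and $\sum_{i<j}\Var_{T_j}\log(1+\xi_i)\lesssim1$.
\item[(iii)] For $m\ge0$ and $s\in\{1,1-\sigma/2\}$, $\ \sum_{l\ge m}\gamma_l^s\,\Pi_{m,l}\lesssim\sum_{l\ge m}\gamma_l^s$.
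\end{enumerate}
\end{lemma}

\begin{proof}
Sort the bounded gaps into classes $2^{-h-1}<\gamma_i/\gamma_0\le2^{-h}$, $h\ge0$. Class $h$ has $O(2^h)$ members, at mutual distance $\gtrsim2^{-h(1-\sigma)}$.

(i) The $m$-th nearest member to $E$ is at distance $\gtrsim(m-1)2^{-h(1-\sigma)}$. So the members other than the nearest contribute $O((h+1)2^{-h\sigma})$ to $\sum\xi_i(E)$. The nearest contributes $O(2^{-h\delta})$ if $E\notin T_i$. Among the members with $i>j$, the $m$-th nearest to $G_j$ is at distance $\gtrsim m2^{-h(1-\sigma)}$ from it. Summing over $h$ gives both claims.

(ii) If $E\in T_i\cap T_l$ with $i<l$, then $\gamma_l^{1-\sigma}\lesssim\gamma_i^{1-\delta}$, so $\gamma_l\lesssim\gamma_i^{1+\sigma/2}$. Only $O(1)$ gaps are longer than a given constant. Hence $E$ lies in $O(\log\log(10+1/\gamma_j))$ of the sets $T_i$ with $i<j$, and (i) gives the first claim. The second follows because $|\partial_E\log(1+\xi_i)|\le\min(1,\xi_i)/d_i$, $d_i\gtrsim\gamma_j^{1-\sigma}$ on $T_j$, and $|T_j|\lesssim\gamma_j^{1-\delta}$.

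(iii) The \emph{parent} of $l$ is the largest $j\in[m,l)$ such that $T_j$ meets $G_l$. If there is none, $\Pi_{m,l}\lesssim1$ by (i). Otherwise
$$\Pi_{m,l}\lesssim\Pi_{m,j}\big(1+\gamma_j/\dist(G_j,G_l)\big).$$
Here we used (i) for the factors with $i>j$, and (ii) on $T_l$ and $T_j$ for those with $i<j$. By the spacing within classes, the sum of $\gamma_l^s(1+\gamma_j/\dist(G_j,G_l))$ over all $l$ with parent $j$ is
$$\lesssim\sum_{2^{-h}\lesssim\gamma_j}2^{-h(s-1+\sigma)}\big(\ell_j+(h+1)\gamma_j\big)\lesssim\gamma_j^{s+\sigma/2}.$$
Thus $Y=\sum_l\gamma_l^s\Pi_{m,l}$ satisfies $Y\le C\sum_l\gamma_l^s+\sum_jC\gamma_j^{\sigma/2}\gamma_j^s\Pi_{m,j}$. The terms with $C\gamma_j^{\sigma/2}\le\frac12$ are absorbed on the left. For the others, $\Pi_{m,j}\lesssim1$ by \eqref{H}.
\end{proof}

We introduce the weights
$$w^{(m)}(z)=|z|^{-1/2}\prod_{1\le i\le m}(1+\xi_i(z))^{1/2},\qquad w_j=w^{(j-1)}(a_j),\qquad\Omega_j=(1+a_j)w_j^2,$$
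with $a_0=0$ and $w_0=\Omega_0=1$. Then $1\le\Omega_j\approx\Pi_{0,j}$, so
\begin{equation}\label{sum}
\sum_j\Omega_j\gamma_j^{1-\sigma/2}\lesssim1 .
\end{equation}
Let $q_j(z)=\sqrt{(z-a_j)(z-b_j)}$. For $\mu\in\overline{G_j}$, $\Re z\notin G_j$ and real $E\notin\overline{G_j}$,
\begin{equation}\label{factor}
\Big|\log\frac{|z-\mu|}{|q_j(z)|}\Big|\le\tfrac12\log(1+\xi_j(z)),\qquad
\Big|\partial_E\log\frac{|E-\mu|}{|q_j(E)|}\Big|\le\tfrac12|\partial_E\log(1+\xi_j)| .
\end{equation}

The quasimomentum $k$ is the Herglotz function given by
\begin{equation}\label{k}
k(0)=0,\qquad k'(z)=\frac1{2\sqrt z}\prod_j\frac{z-c_j}{q_j(z)}=\int\frac{d\nu(s)}{(s-z)^2},
\end{equation}
where $c_j\in G_j$ is fixed by $\int_{G_j}k'=0$. The function $L=\Im k$ vanishes on $\Sigma$ and extends symmetrically to a positive harmonic function on $\C\setminus\Sigma$. The measure in \eqref{k} is $d\nu=\pi^{-1}L(s)\,ds$. Write
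$$\nu_j=\nu(G_j),\qquad u(z)=\frac{L(z)}{|\Im z|}=\int\frac{d\nu(s)}{|s-z|^2}\ge|k'(z)|,$$
and let $\omega(\mu,\cdot)$ be the harmonic measure of $\C\setminus\Sigma$ at $\mu$.

\begin{lemma}\label{pot}
We have $L(s)\approx|s|^{1/2}$ on $G_0$. For $j\ge1$:
\begin{enumerate}
\item[(i)] $\gamma_j^\delta w_j|q_j|\lesssim L\lesssim w_j|q_j|$ on $G_j$.
\item[(ii)] $u(a_j+id)\gtrsim\gamma_j^\delta\, w^{(j-1)}(a_j+id)$ for $d>0$.
\item[(iii)] $\omega(\mu,\{d_j\ge d\})\lesssim w_j\gamma_j/(d\,u(a_j+id))$ for $\mu\in\overline{G_j}$ and $d\ge\ell_j$.
\end{enumerate}
If $\sum_{i<j}\xi_i(a_j)\le C_1$, then $\gamma_j^\delta$ may be replaced by a constant depending on $C_1$.
\end{lemma}

\begin{proof}
By \eqref{factor} and Lemma~\ref{geom}, $|k'(s)|\approx|s|^{-1/2}$ on $G_0$, and $|k'(s)q_j(s)/(s-c_j)|$ is comparable on $G_j$ to a constant $v_j\lesssim w_j$. The condition $\int_{G_j}k'=0$ then forces $c_j-a_j\approx b_j-c_j\approx\gamma_j$. Integration gives $L\approx v_j|q_j|$ on $G_j$.

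If $\Re z\notin G_i$, then $|z-c_i|\ge d_i$, $|z-c_i|\gtrsim\gamma_i$ and $|q_i|^2\le d_i(d_i+\gamma_i)$. Hence
$$|z-c_i|/|q_i(z)|\ge(1+\xi_i)^{1/2}e^{-C\min(1,\xi_i)}.$$
Multiply these inequalities at $z=a_j+id$, and use $\xi_i(z)\le\xi_i(a_j)$ and Lemma~\ref{geom}. This gives (ii). Omitting the factor $i=j$ and letting $d\to0$ gives $v_j\gtrsim\gamma_j^\delta w_j$, hence (i). The last sentence of the lemma follows in the same way.

Part (iii) is a variant of a lemma of Benedicks \cite{Be}. We may assume $\mu\in G_j$. In the disc $|z-\mu|\le d$ we have $u(z)\gtrsim u(a_j+id)$. So for large $C$ the function
$$\frac{\Re\big((z-\mu)^2\big)}{d^2}+\frac{C\,L(z)}{d\,u(a_j+id)}$$
is at least $1$ on the boundary circle, where its first term is at least $1-2|\Im z|/d$. It is nonnegative on $\Sigma$ and harmonic off $\Sigma$. By the maximum principle, its value at $\mu$ bounds the harmonic measure in (iii). Now use (i).
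\end{proof}

We next describe the kernel. Put $\beta_\mu(E)=\pi\omega(\mu,[0,E])$ for $E<\mu$ and $\beta_\mu(E)=-\pi\omega(\mu,[E,\infty))$ for $E>\mu$. The Appendix shows that for $r=x-x'\ge0$ the kernel of $e^{itH}\chi(H)$ is
\begin{equation}\label{kernel}
\frac1{2\pi}\int_\Sigma\chi(E)e^{itE}\big(Ae^{irk}+\overline Ae^{-irk}\big)dE,\qquad A=\frac1{2\sqrt E}\prod_jF_j,
\end{equation}
where, for some signs and some $\mu_j,\mu_j'\in\overline{G_j}$ depending on $x,x'$,
$$F_j(E)=\frac{|E-\mu_j|^{1/2}|E-\mu_j'|^{1/2}}{|q_j(E)|}\,\exp\frac i2\big(\pm\beta_{\mu_j}(E)\pm\beta_{\mu'_j}(E)\big).$$
Since $\overline A$ has the same form as $A$, it is enough to bound
$$K(t,x,x')=\int_{\Sigma\cap[0,\Lambda]}A\,e^{i(tE-rk)}dE$$
uniformly in $r\in\R$ and $\Lambda$. The cutoff at $\Lambda$ only shortens intervals of integration, and we omit it from the notation.

Fix $\gamma$. Call $G_1,\dots,G_n$, the gaps of length at least $\gamma$, \emph{long}, and the other bounded gaps \emph{short}. Write
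$$N=N(\gamma),\qquad\Gamma=\Gamma(\gamma),\qquad\theta=(N/t)^{1/3}+\Gamma^{1/2},$$
and assume for now that $\theta\lesssim1$.

Let $F_j^\flat=F_j$ on $\{d_j\ge1\}$ and $F_j^\flat=1$ elsewhere. The part of $\nu$ on $G_0$ gives $u(a_j+i)\gtrsim(1+a_j)^{-1/2}$. By \eqref{factor} and Lemma~\ref{pot}(iii), the supremum and the variation of $\log F^\flat_j$ are $O(\Omega_j^{1/2}\gamma_j)$, and these bounds have sum $O(1)$. Define
$$A_m=\frac1{2\sqrt E}\prod_{j\le m}F_j\prod_{j>m}F_j^\flat,\qquad
\Sigma_*=\Big\{E\in\Sigma:\sum_{l>n}\xi_l\one_{d_l<1}\le1\Big\}.$$
Then $|A_m|\lesssim w^{(m)}$. On $\Sigma_*$ we have $k'\lesssim w^{(n)}$, and $d_l\gtrsim\gamma_l$ for $l>n$.

\begin{lemma}\label{amp}
$\displaystyle\int_\Sigma|A-A_n|+\int_{\Sigma\setminus\Sigma_*}|A_n|\lesssim\Gamma^{1/2}$.
\end{lemma}

\begin{proof}
The left side is at most
\begin{equation}\label{tele}
\sum_{l>n}\int_{\Sigma\cap\{d_l<1\}}\big(|A_{l-1}||F_l-1|+|A_n|\min(1,\xi_l)\big)dE .
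\end{equation}
On $T_l$ the integrand is $O(w_l(1+\xi_l)^{1/2})$, so $T_l$ contributes $O(w_l\ell_l)$.

For $m<l$, the function $\frac i{2\sqrt z}\prod_{j\le m}\frac{z-\mu_j}{q_j(z)}$ is Herglotz, and so is its analogue with $\mu_j'$. On $\Sigma$, $|A_m|$ is bounded by a multiple of the sum of their imaginary parts. The Poisson formula therefore gives, for $d\ge\ell_l$,
$$\int_{\Sigma\cap\{d_l\le2d\}}|A_m|\lesssim d\,w^{(l-1)}(a_l+id)\le d\,w_l.$$
On $\{d\le d_l\le2d\}$, Lemma~\ref{pot}(ii) and (iii) give
$$|F_l-1|+\xi_l\lesssim\frac{\gamma_l}d+\frac{w_l\gamma_l^{1-\delta}}{d\,w^{(l-1)}(a_l+id)}.$$
So each dyadic $d\in[\ell_l,1]$ contributes $O(w_l\gamma_l^{1-\delta})$. Hence \eqref{tele} is $O(\sum_{l>n}w_l\gamma_l^{1-2\delta})$. This is $O(\Gamma^{1/2})$ by Cauchy--Schwarz and \eqref{sum}.
\end{proof}

Let $f_0(E)=\int_{G_0}(s-E)^{-2}d\nu(s)$. By Lemma~\ref{pot}, $f_0\approx E^{-1/2}$ and $-f_0'\approx E^{-3/2}$.

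\begin{lemma}\label{level}
Let $\nu'\le\nu$ be a positive measure equal to $\nu$ on $G_0$, and let $f(E)=\int(s-E)^{-2}d\nu'(s)$. Suppose that $|f-c|\le\epsilon$ on a bounded measurable set $S\subset\Sigma$, for some constant $c$.
\begin{enumerate}
\item[(i)] If $I$ is a subinterval of some $G_j$ and $S\cup I$ has diameter $O(d)$, then $|S|\lesssim d^2(\epsilon/\nu'(I))^{1/2}$.
\item[(ii)] If $E\approx\kappa^2$ and $f-f_0\le h$ on $S$, then $|S|\lesssim\kappa^3(\epsilon+\sqrt{\epsilon h})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By inner regularity we may take $S$ compact and contained in the interior of $\Sigma$. Let $Q(z)=\int_S(E-z)^{-1}dE$ and $m\in\{2,3\}$. The function $Q^m$ lies in the Hardy space $H^2(\C_+)$, is real on $\R\setminus S$, and is $O(z^{-2})$ at infinity. Hence
$$Q^m(z)=\frac1\pi\int_S\frac{\Im Q^m(E+i0)}{E-z}\,dE,\qquad\int_S\Im Q^m(E+i0)\,dE=0 .$$
Differentiate the first identity and integrate against $\nu'$. Using the second, we get
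$$\int(Q^m)'\,d\nu'=\frac1\pi\int_S(f-c)\,\Im Q^m\,dE.$$
The Hilbert transform is bounded on $L^m$, so $\int|Q|^m\lesssim|S|$. Therefore
\begin{equation}\label{QQ}
\Big|\int QQ'\,d\nu'\Big|+\int Q^2Q'\,d\nu'\lesssim\epsilon|S| .
\end{equation}
The second integrand is nonnegative, because $Q'>0$ on $\R\setminus S$.

For (i), we may assume that $S$ lies on one side of $I$. Then $Q^2Q'\gtrsim|S|^3d^{-4}$ on $I$, and \eqref{QQ} gives the claim.

For (ii), note that $\int_{G_0}QQ'd\nu'\approx|S|^2\kappa^{-3}$ and $\int_{s>0}Q'd\nu'=\int_S(f-f_0)\le h|S|$. By Cauchy--Schwarz and \eqref{QQ}, $|\int_{s>0}QQ'd\nu'|\lesssim\sqrt{\epsilon h}\,|S|$. Now use the first term of \eqref{QQ}.
\end{proof}

We split $(0,\infty)$, with the long gaps removed, into \emph{regions}. The \emph{edge regions} are
$$R_{j,d}=\{d/2<d_j\le d\}\setminus\bigcup_{j<l\le n}T_l,\qquad0\le j\le n,\quad d\in\{\ell_j,\ell_j/2,\ell_j/4,\dots\}.$$
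What remains is $(1,\infty)\setminus\bigcup_{l\le n}T_l$. In Section~4 we cut it into \emph{outer regions} by intersecting it with intervals on which $\sqrt E\approx\kappa$. By Lemma~\ref{geom}, $w^{(n)}\approx W$ on each region, where
$$W=w_j(1+\gamma_j/d)^{1/2}\ \text{ on }R_{j,d},\qquad W=\kappa^{-1}\ \text{ on an outer region}.$$
For a region $R$ let $J_R=\int_{R\cap\Sigma}A_ne^{i(tE-rk)}dE$. Lemma~\ref{amp} gives
$$K(t,x,x')=K_1(t,x,x')+K_2(t,x,x')+O(\Gamma^{1/2}),$$
where $K_1$ and $K_2$ are the sums of $J_R$ over the edge and outer regions respectively.

To count boundary terms, let $\fn$ be the sum of the following measures:
\begin{itemize}
\item unit masses at the endpoints of $T_l$, for $1\le l\le n$;
\item the variation of $\log|F_l|$ on $\{d_l<1\}\setminus T_l$ and of $\arg F_l$ on $\{0<d_l<1\}$, for $1\le l\le n$;
\item the variation of $\log F_l^\flat$, for all $l$.
\end{itemize}
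In the first two items, each long gap contributes mass $O(1)$ within distance $1$ of itself. The third has total mass $O(1)$. Hence
\begin{equation}\label{count}
\fn(\{p\le\sqrt E\le p+1\})\lesssim N\quad(p\ge0),\qquad\fn(\R)\lesssim1+n .
\end{equation}
Put $n_R=1+\fn(\overline R)$. Each point lies in at most two of the sets $\overline R$, once isolated points are discarded. A region $R$ has $O(n_R)$ components, and the total variation of $\log A_n$ over them is $O(n_R)$. On $R_{j,d}$ this uses \eqref{factor} and Lemma~\ref{geom}(ii) for the moduli $|F_i|$, $i\le j$.

If a short gap meets $R$ without being contained in it, we delete that gap from $R$. This does not change $J_R$ and creates no new components. Now define
$$f_R(E)=\int_{\R\setminus R}\frac{d\nu(s)}{(s-E)^2},\qquad\Gamma_R=\sum_{G_l\subset R}\gamma_l\,\Pi_{n+1,l}.$$
By Lemma~\ref{geom}(iii), $\sum_R\Gamma_R\lesssim\Gamma$.

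\begin{lemma}\label{osc}
Let $\lambda>0$ and $S=\{E\in R\cap\Sigma_*:|t-rf_R(E)|\le\lambda\}$. Then
$$|J_R|\lesssim\int_{R\cap\Sigma\setminus\Sigma_*}|A_n|+W\Big[|S|+\frac{n_R}\lambda+\Gamma_R+\Gamma_R\Big(\frac{|r|W}\lambda\Big)^{1/2}\Big].$$
\end{lemma}

\begin{proof}
For $G_l\subset R$ put $k_l(E)=\int_{G_l}(s-E)^{-1}d\nu(s)$ and $\eta_l=(|r|\nu_l/\lambda)^{1/2}$. Since $\nu_l\lesssim w_l\gamma_l^2\approx W\Pi_{n+1,l}^{1/2}\gamma_l^2$, we have $\sum\eta_l\lesssim\Gamma_R(|r|W/\lambda)^{1/2}$.

On $R\cap\Sigma$ the phase is $\varphi-r\sum k_l$, where $\varphi'=t-rf_R$. Replace $k_l$ by $k_l\one_{d_l>\eta_l}$ and integrate over all of $R$. This changes $J_R$ by $O(W\sum(\gamma_l+\eta_l))$. The function $rk_l\one_{d_l>\eta_l}$ has variation $O(\lambda\eta_l)$. So the amplitude $A_n\exp(-ir\sum k_l\one_{d_l>\eta_l})$ has size $O(W)$ and variation $O(W(n_R+\lambda\sum\eta_l))$.

On each component of $R$ the function $f_R$ is convex. There $\{|\varphi'|>\lambda\}$ consists of $O(1)$ intervals on which $\varphi'$ is monotone. By integration by parts, all these intervals contribute $O(W(n_R/\lambda+\sum\eta_l))$. The rest of $R$ is covered by $S$, $\Sigma\setminus\Sigma_*$ and the short gaps, and there we take absolute values.
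\end{proof}

By Lemma~\ref{amp}, the first terms in Lemma~\ref{osc} add up to $O(\Gamma^{1/2})$. We leave them out of the estimates below.

\section{Analysis of $K_1(t,x,x')$}

Let $R=R_{j,d}$ and $M=\gamma_j^{-3\delta}$. Let $I$ be the part of $G_j$ within distance $d$ of one of its endpoints. By Lemma~\ref{pot}, $\nu(I)\gtrsim\gamma_j^\delta w_j\gamma_j^{1/2}\min(d,\gamma_j)^{3/2}$. Since $d\le\ell_j$, this gives $\nu(I)\gtrsim Wd^2/M$. Consequently
\begin{equation}\label{fR}
W/M\lesssim f_R\le k'\lesssim W\qquad\text{on }R\cap\Sigma_* .
\end{equation}
Call $R$ \emph{stationary} if $ct<rW<CMt$, with $c$ small and $C$ large.

If $R$ is not stationary, \eqref{fR} gives $|t-rf_R|\gtrsim t+|r|W/M$ on $R\cap\Sigma_*$. Take $\lambda$ to be a small multiple of this bound, so that $S=\emptyset$. Lemma~\ref{osc} gives $|J_R|\lesssim W(n_R/t+M^{1/2}\Gamma_R)$. We also have the trivial bound $|J_R|\lesssim Wd$, and $\min(d,n_R/t)\le d^{2/3}(n_R/t)^{1/3}$.

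If $R$ is stationary, apply Lemma~\ref{level}(i) with $\epsilon=\lambda/r$ on each side of $G_j$. It gives $|S|\lesssim d(M\lambda/t)^{1/2}$. In Lemma~\ref{osc} choose
$$(\lambda/t)^{1/2}=\big(n_R/(td)\big)^{1/3}+(\Gamma_R/d)^{1/2}.$$

In both cases we obtain
\begin{equation}\label{edge}
|J_R|\lesssim WM^{1/2}\Big[d^{2/3}\Big(\frac{n_R}t\Big)^{1/3}+\one_{R\text{ stationary}}(d\,\Gamma_R)^{1/2}+\Gamma_R\Big].
\end{equation}
We sum the three terms separately.

For the first, fix $j$. Then $\sum_dWM^{1/2}d^{2/3}\lesssim w_j\gamma_j^{2/3-3\delta}$. Put $n_j=1+\sum_d(n_{R_{j,d}}-1)$ and $I_p=\{j\le n:p\le\sqrt{a_j}<p+1\}$ for integers $p\ge0$. By \eqref{count}, $\sum_{j\in I_p}n_j\lesssim N$. Also $w_j^{3/2}\lesssim(1+p)^{-3/2}\Omega_j$ on $I_p$. Two applications of H\"older's inequality, with \eqref{sum}, give
$$\sum_{j\le n}n_j^{1/3}w_j\gamma_j^{2/3-3\delta}\lesssim N^{1/3}\sum_p\frac1{1+p}\Big(\sum_{j\in I_p}\Omega_j\gamma_j^{1-\sigma/2}\Big)^{2/3}\lesssim N^{1/3}.$$

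For the second, note that each $j$ has only $O(\log(2+1/\gamma_j))$ stationary regions. Indeed, there are at most this many with $d\ge\gamma_j$, and $W\approx w_j(\gamma_j/d)^{1/2}$ when $d<\gamma_j$. As $W^2d\lesssim w_j^2\ell_j$,
$$\sum_{R\text{ stationary}}W^2Md\lesssim\sum_jw_j^2\gamma_j^{1-5\delta}\lesssim1 .$$
By Cauchy--Schwarz, the second terms have sum $O(\Gamma^{1/2})$.

For the third, observe that $W^2\Pi_{n+1,l}\approx w_l^2$ and $M\le\gamma_l^{-3\delta}$ when $G_l\subset R$. So $\sum_RW^2M\Gamma_R\lesssim\sum_lw_l^2\gamma_l^{1-3\delta}\lesssim1$, and Cauchy--Schwarz again gives $O(\Gamma^{1/2})$.

Altogether,
\begin{equation}\label{K1}
|K_1(t,x,x')|\lesssim\theta .
\end{equation}

\section{Analysis of $K_2(t,x,x')$}

Write $p=\sqrt E$. If $r\le0$, put $p_0=0$. If $r>0$, define $p_0$ by $rf_0(p_0^2)=t$. In the latter case the estimates for $f_0$ and $f_0'$ give
\begin{equation}\label{free}
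r\approx tp_0,\qquad t-rf_0(p^2)\approx t\,(p-p_0)/p .
\end{equation}
The outer regions are the intersections of $(1,\infty)\setminus\bigcup_{l\le n}T_l$ with the \emph{central} interval $|p-p_0|\le\frac12$ and with the intervals
$$\kappa<p\le2\kappa,\quad\Delta<\pm(p-p_0)\le2\Delta,\qquad\kappa\in\{1,2,4,\dots\},\quad\Delta\in\{\tfrac12,1,2,\dots\}.$$
For each $\Delta$ there are $O(1)$ regions with sign $+$ and $O(\log(2+\Delta))$ regions with sign $-$. By \eqref{count}, $n_R\lesssim N\Delta$, and
\begin{equation}\label{logsum}
\sum_{R\text{ not central}}\frac{n_R}{t\Delta}\lesssim\sum_\Delta\frac{\log(2+\Delta)+\min(N\Delta,1+n)}{t\Delta}\lesssim\frac Nt\log(2+n).
\end{equation}

\medskip
\textbf{Step 1.} We begin with the regions where the phase is not stationary.

If $r\le0$, then $\Delta\approx\kappa$ and $t-rf_R\gtrsim t+|r|/\kappa$. If $r>0$ and the sign is $-$, then $rf_R-t\ge rf_0-t\gtrsim t\Delta/\kappa$, and $r\lesssim t(\kappa+\Delta)$. In either case take $\lambda$ to be a small multiple of the lower bound. Then $S=\emptyset$, and
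$$|J_R|\lesssim\frac{n_R}{t\Delta}+\Gamma_R .$$

\medskip
\textbf{Step 2.} Let $r>0$ and let the sign be $+$, so that $r\lesssim t\kappa$. Take
$$\lambda=t\tau/\kappa,\qquad\tau=\min(c\Delta,\theta^2\Delta^{3/2}),$$
with $c$ small. By \eqref{free}, at every $E\in S$ we have
\begin{equation}\label{excess}
\sum_{l\ge1,\ G_l\not\subset R}\frac{\nu_l}{d_l^2}\ge f_R-f_0\gtrsim\frac{t\Delta}{r\kappa}\gtrsim\kappa^{-2}.
\end{equation}
Discard the terms with $\nu_l/d_l^2\le c'\gamma_l\kappa^{-2}$. If $c'$ is small, the remaining sum is still $\gtrsim t\Delta/(r\kappa)$.

Since $\nu_l\lesssim w_l\gamma_l^2\lesssim\gamma_l$, a remaining term has $d_l\lesssim\kappa$, and hence $1+a_l\gtrsim\kappa^2$. It follows that $\nu_l^{1/2}\lesssim\kappa^{-1/2}\Omega_l^{1/4}\gamma_l$. Also $d_l\gtrsim\gamma_l$ on $S$. By Lemma~\ref{level}(i), for each $d\gtrsim\gamma_l$,
$$\int_{S\cap\{d\le d_l\le2d\}}\frac{\nu_l}{d_l^2}\,dE\lesssim\Big(\frac{\lambda\nu_l}r\Big)^{1/2}.$$
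Only $O(\log(2+\kappa/\gamma_l))$ dyadic values of $d$ occur. Integrating the remaining sum over $S$ and using \eqref{sum}, we find
$$\frac{t\Delta}{r\kappa}\,|S|\lesssim\Big(\frac\lambda r\Big)^{1/2}\kappa^{-1/2}\log(2\kappa).$$
As $r\lambda\lesssim t^2\tau$, this yields $W|S|\lesssim\tau^{1/2}/\Delta$. Lemma~\ref{osc}, with $n_R\lesssim N\Delta$ and $N/t\le\theta^3$, now gives
$$|J_R|\lesssim\frac{\tau^{1/2}}\Delta+\frac{n_R}{t\tau}+\Gamma_R(1+\tau^{-1/2})\lesssim\theta\Delta^{-1/4}+\frac{n_R}{t\Delta}+\frac{\Gamma_R}\theta .$$

\medskip
\textbf{Step 3.} If the central region is nonempty, then $\kappa\approx p_0$, $r\approx t\kappa$ and $n_R\lesssim N$. Take $\lambda=t\theta^2/\kappa$, so that $\lambda/r\approx\theta^2\kappa^{-2}$. On $S$,
$$f_R-f_0\le|t/r-f_0|+\lambda/r\lesssim\kappa^{-2}.$$
Lemma~\ref{level}(ii) gives $|S|\lesssim\kappa\theta$. Hence $|J_R|\lesssim\theta+N/(t\theta^2)+\Gamma_R/\theta\lesssim\theta$.

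\bigskip
Add the three steps, using \eqref{logsum} and $\sum\Gamma_R\lesssim\theta^2$, and recall \eqref{K1}. Letting $\Lambda\to\infty$, we have proved
\begin{equation}\label{almost}
D(t)\lesssim\theta+\frac Nt\log(2+n)\qquad\text{whenever }\theta\lesssim1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{H}, $\Gamma(\gamma)\le B\gamma^\sigma$ and $n\le B\gamma^{\sigma-1}$. Replacing $\gamma$ by $\max(\gamma,t^{-1/\sigma})$ increases the right side of \eqref{est} by at most a constant factor. So we may assume $\log(2+n)\lesssim\log(2+t)$.

If $N/t\le(\log(2+t))^{-3/2}$, then \eqref{almost} implies \eqref{est}. Otherwise, apply \eqref{almost} with $t^{-1/2}$ in place of $\gamma$. This gives
$$D(t)\lesssim t^{-1/6}+t^{-\sigma/4}\lesssim(\log(2+t))^{-1/2}\le(N/t)^{1/3}.$$
The theorem is thus proved for finitely many gaps.

In general, keep only the first $m$ gaps. This preserves \eqref{H} and does not increase $N(\gamma)$ or $\Gamma(\gamma)$. By Lemma~\ref{approx}, $e^{itH}$ is a strong limit of propagators of reflectionless operators with these truncated spectra. The bound \eqref{est} passes to the limit.
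\end{proof}

\section{Optimality of the decay rates}

We open many short gaps near an inflection point of $k$, placed so that their contributions to the kernel have the same phase.

Let $\alpha$ and $\epsilon_j$ be as in Theorem~\ref{opt}(a). Put $\sigma=(1-\alpha)/3$ and $B=\sum_jj^{-(1-\sigma)/\alpha}$. Start with the single gap $(1,1+\epsilon_1)$. On $(0,1)$ the function $k'$ is strictly convex and tends to $\infty$ at both ends. Hence there are $E_*$ and $C_0$ with
\begin{equation}\label{P}
C_0^{-1}<E_*<1,\qquad k''(E_*)=0,\qquad k'''(E_*)<C_0,\qquad\sum_{j\ge1}\xi_j(E_*)<C_0 .
\end{equation}
In the next lemma, implicit constants depend only on $\alpha$ and $C_0$.

\begin{lemma}\label{step}
Let $\Sigma^0$ be a finite-gap set satisfying $\gamma_j\le\epsilon_j$, \eqref{H} and \eqref{P}. Let $N$ be sufficiently large, and put $\gamma=\epsilon_N$ and $\theta=(N\gamma)^{1/2}$. One can open further gaps in $\Sigma^0$, of total length at most $\theta^2$, so that the new set $\Sigma$ has at most $N$ gaps and satisfies the same three conditions, with a new $E_*$. Moreover, every $V\in\cR(\Sigma)$ has $D(t')\gtrsim\theta$ for some $t'\approx N\theta^{-3}$.
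\end{lemma}

\begin{proof}
Below, $o(\cdot)$ refers to $N\to\infty$ with $\Sigma^0$ fixed. Note that $\theta\le\gamma^{(1-\alpha)/2}$. Let $k^0$ be the quasimomentum of $\Sigma^0$, and put
$$t=c_1N\theta^{-3},\qquad r=\frac t{(k^0)'(E_*)+5C_0\theta^2},\qquad\varphi(E)=tE-rk^0(E),\qquad s=\frac\theta N=\frac\gamma\theta .$$
By \eqref{P}, $r\approx t$, and $\varphi'\approx t\theta^2=c_1/s$ on $X=[E_*,E_*+3\theta]$. Let $e_j$ be the points of $[E_*+\theta,E_*+2\theta]$ at which $\varphi\in2\pi\mathbb Z$. Fix $c_1$ so small that there are at most $N/2$ of them. Their number is then $\approx N$ and their spacing is $\approx s$. The new gaps are $(e_j,e_j+b\gamma)$, where $b<1$ is a small constant chosen below.

For large $N$ there are at most $N$ gaps in all, so $\gamma_j\le\epsilon_j$. Condition \eqref{H} holds because $s\ge\gamma^{(1+\alpha)/2}$ and $(1+\alpha)/2<1-\sigma$. On the set $T_j$ of a new gap, $\sum_{i\ne j}\xi_i\lesssim1+\theta\log N\lesssim1$. By Lemma~\ref{pot}, each new gap has $w_j\approx1$ and $\nu_j\approx b^2\gamma^2$, so $r\nu_j\approx b^2s$.

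\emph{The phase.} Let $k^1(z)=\int(y-z)^{-1}d\nu(y)$, the integral being over the new gaps. The difference $L-L^0$ is bounded and harmonic on $\C\setminus\Sigma^0$. Its boundary values are $L$ on the new gaps and $0$ on $\Sigma$. Seen from $G_0$ or an old gap, the harmonic measure of $\C\setminus\Sigma^0$ has bounded density near $E_*$. So $0\le L-L^0\le C(\Sigma^0)N\gamma^2$ on those gaps.

By \eqref{k}, the first three derivatives of $k-k^0-k^1$ are therefore at most $C(\Sigma^0)N\gamma^2$ near $E_*$. As $rN\gamma^2\theta\approx\theta^2$,
$$rk=rk^0+rk^1+\text{const}+o(1)\qquad\text{on }X\cap\Sigma .$$
Within distance $\theta/2$ of $E_*$ we also get $k''-(k^0)''=o(\theta)$ and $k'''-(k^0)'''=o(1)$. The part of $\nu$ on $G_0$ gives $k'''\gtrsim1$. So $k''$ vanishes at a point $E_*+o(\theta)$. There the new gaps add $O(\theta)$ to $\sum\xi_j$. Hence \eqref{P} persists.

\emph{The amplitude.} Take $(x,x')=(r,0)$ in \eqref{kernel}. On $X$, the product of the old factors $F_j$ has modulus $\approx1$, and this modulus varies by $o(1)$. Its argument also varies by $o(1)$. Indeed, $\omega(\mu,X)$ is at most the harmonic measure of $X$ in the complement of $X$ and the unbounded band, which tends to $0$ uniformly for $\mu$ in the old gaps.

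A new factor satisfies $|\log F_j|\lesssim\xi_j$ on $X\setminus T_j$, by \eqref{factor} and Lemma~\ref{pot}(iii). These bounds have total integral $O(N\gamma\log\frac1\gamma)=o(\theta)$. The new sets $T_j$ contribute $O(N\gamma^{1-\delta})=o(\theta)$ to $\int(1+|A|)$. Thus $A\one_\Sigma$ is within $o(\theta)$, in $L^1(X)$, of a constant of modulus $\approx1$.

Let $\chi(E)=\chi_0((E-E_*)/\theta)$, where $\chi_0\in C_c^\infty(0,3)$, $0\le\chi_0\le1$, and $\chi_0=1$ on $[\frac12,\frac52]$. Put
$$\Theta=e^{irk^1},\qquad\Phi_+=\chi e^{i(tE+rk^0)},\qquad\Phi_-=\chi e^{-i\varphi},\qquad I_\pm=\int\Phi_\pm\Theta\,dE .$$
We have shown that the kernel of $e^{itH}\chi(H)$ at $(r,0)$ equals $A_*I_++\overline{A_*I_-}+o(\theta)$, with $|A_*|\approx1$.

\emph{The integrals.} In $\C_+$ we have $|\Theta|\le1$ and $1-\Theta\in H^2$. Let $U=\Re(1-\Theta)\ge0$, and let $P_\pm$ be the projections onto positive and negative frequencies. Then $1-\Theta=2P_+U$. The behaviour of $\Theta(iy)$ as $y\to\infty$ gives $\int U=\pi r\sum\nu_j\approx b^2\theta$, the sum being over the new gaps. Moreover,
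$$I_\pm=\int\Phi_\pm-2\int(P_-\Phi_\pm)\,U .$$
In the variable $(E-E_*)/\theta$, the functions $\varphi$ and $tE+rk^0$ have first derivative $\gtrsim N$, and second and third derivatives $O(N)$. Two integrations by parts in the Fourier transform show that $\int\Phi_\pm=o(\theta)$ and $\|P_-\Phi_+\|_\infty+\|P_+\Phi_-\|_\infty=O(1/N)$. Hence
$$I_+=o(\theta),\qquad I_-=-2\int\Phi_-U+o(\theta).$$

Let $Y$ be the set of points within distance $c_2s$ of some $e_j$. Fix $c_2$, independently of $b$, so small that $\Re\Phi_-\ge\frac12$ on $Y$. Off $Y$ the function $k^1$ is real, so $U\le(rk^1)^2$. Spread each mass $\nu_j$ uniformly over $|E-e_j|\le c_2s/2$. Off $Y$ this changes $rk^1$ by $O(b^2s^2\sum_j|E-e_j|^{-2})$, which has $L^2$ norm $O(b^2\theta^{1/2})$ there. The spread density, multiplied by $r$, also has $L^2$ norm $O(b^2\theta^{1/2})$, and so does its Hilbert transform. Therefore $\int_{\R\setminus Y}U\lesssim b^4\theta$.

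For a small fixed $b$ we conclude that $\Re\int\Phi_-U\gtrsim\theta$. The kernel is continuous, so $\|e^{itH}\chi(H)\|_{L^1\to L^\infty}\gtrsim\theta$.

\emph{Removing the cutoff.} Write $\chi(E)e^E=\int h(y)e^{iyE}dy$, where $|h(y)|\lesssim\theta(1+\theta|y|)^{-3}$. Since $\|V\|_\infty\lesssim1$, the heat kernel bound gives
\begin{equation}\label{heat}
\|e^{iyH}e^{-H}\|_{L^1\to L^\infty}\lesssim\min(1,D(y)).
\end{equation}
It follows that $\theta\lesssim\sup_{|y|\le t/2}D(t+y)+(\theta t)^{-2}$. The last term is $o(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}]
(a) Apply Lemma~\ref{step} repeatedly, with $N=N_1,N_2,\dots$. At stage $m$, let $V_m$ be the potential with all $\mu_j(0)=a_j$ (see the Appendix). The lemma provides a time $t_m$ and functions $\phi_m,\psi_m\in L^1\cap L^2$ of unit $L^1$ norm such that
\begin{equation}\label{test}
|\langle e^{it_mH}\phi_m,\psi_m\rangle|>c\,(N_m/t_m)^{1/3}
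\end{equation}
for the potential $V_m$, with $c$ independent of $m$.

As $N_m\to\infty$, the Weyl functions of $V_m$ tend to those of $V_{m-1}$, so the propagators converge strongly. We may therefore choose $N_m$ so large that the inequalities \eqref{test} of all earlier stages remain true for $V_m$. The $V_m$ converge weak-$*$ to a reflectionless $V$ whose spectrum has all the gaps constructed. This $V$ satisfies \eqref{low} for every $m$.

(b) In the first band there is a point $E_*$ with $k''(E_*)=0<k'''(E_*)$. Take $r=t/k'(E_*)$, and let $\chi$ be a smooth cutoff to a small neighbourhood of $E_*$. On that neighbourhood the amplitudes $A$ form a bounded family in $C^\infty$, with $|A|$ bounded below. By stationary phase \cite[Chap.~VIII]{St}, \eqref{kernel} has modulus comparable to $t^{-1/3}$ for large $t$. The claim follows because $\chi(H)$ is bounded on $L^1$ for $\chi\in C_c^\infty$ \cite{JN}.

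(c) We may assume $\eta<1$. Let $0<q<\frac13$, and take the gaps $2\pm(2q^{m+1},q^m)$, $m\ge0$. They satisfy \eqref{H} with $\sigma=0$ and $B=1/q$. Let $\mu_j(0)$ be the endpoint of $G_j$ farthest from $2$. For $y=q^M$, formula \eqref{g} gives
$$|g(0,2+iy)|\approx\prod_m\Big(\frac{q^{2m}+y^2}{4q^{2m+2}+y^2}\Big)^{1/2}\ge(3q)^{-M}=y^{-1+\log3/\log(1/q)} .$$
Write $g(0,z)=\int(E-z)^{-1}d\rho(E)$. If $D(t)=O(t^{-\eta})$, then \eqref{heat} shows that the Fourier transform of $e^{-E}d\rho$ is $O((1+|t|)^{-\eta})$. Taking its Laplace transform gives $g(0,2+iy)=O(y^{\eta-1})$. This is false when $\log3/\log(1/q)<\eta$.
\end{proof}

\section{Appendix}

We collect the facts about reflectionless potentials used above. For the standard ones see \cite{Cr}, \cite[Chap.~1]{GH}, \cite{Re} and \cite{SY}.

Let $\psi_\pm$ be the Weyl solutions and $m_\pm=\pm\psi_\pm'(0)/\psi_\pm(0)$. The $m_\pm$ are Herglotz functions, they equal $i\sqrt z+o(1)$ as $z\to-\infty$, and they determine $V$. For uniformly bounded potentials, weak-$*$ convergence is equivalent to convergence of $m_\pm$ in $\C_+$. It implies strong resolvent convergence, and hence strong convergence of $e^{itH}$.

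Let $\mathcal G(x,x';z)$ be the resolvent kernel and $g(x,z)=\mathcal G(x,x;z)$, so that $-1/g(0,z)=m_++m_-$. If $V\in\cR(\Sigma)$ and $\sum\gamma_j<\infty$, then $|V|\le\sum\gamma_j$ and
\begin{equation}\label{g}
g(x,z)=\frac i{2\sqrt z}\prod_j\frac{z-\mu_j(x)}{q_j(z)},\qquad\mu_j(x)\in\overline{G_j}.
\end{equation}
Conversely, for a finite-gap set, every choice of $\mu_j=\mu_j(0)$ and of signs $s_j$ gives a potential in $\cR(\Sigma)$ with
\begin{equation}\label{weyl}
m_+-m_-=\sum_j\frac{s_jh_j}{\mu_j-z}.
\end{equation}
Here $h_j$ is the mass at $\mu_j$ of the Herglotz measure of $-1/g(0,\cdot)$. It vanishes when $\mu_j$ is an endpoint of $G_j$.

If all $\mu_j$ are endpoints, then $m_\pm=-1/(2g)$. This identity passes to the limit as gaps of finite total length are added. It produces the infinite-gap potentials in Section~5.

\medskip
We now derive \eqref{kernel} for a finite-gap set. For $\mu$ in a gap, let $\mathfrak g(z,\mu)$ be the Green function of $\C\setminus\Sigma$. Let $\beta_\mu(z)$ be analytic in $\C_+$, with imaginary part $\mathfrak g(z,\mu)$ and with real part $0$ on $G_0$. Along the real axis its real part increases by $\pi\,\omega(\mu,dE)$ on $\Sigma$, drops by $\pi$ at $\mu$, and is otherwise constant. So on $\Sigma$ it agrees with the function $\beta_\mu$ of Section~2. For $r=x-x'\ge0$ consider
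$$Z(z)=\frac{\mathcal G(x,x';z)^2}{g(x,z)g(x',z)}=\frac{\psi_+(x)\psi_-(x')}{\psi_-(x)\psi_+(x')}=\exp\Big(-\int_{x'}^x\frac{dy}{g(y,z)}\Big).$$
This function is meromorphic on $\C\setminus\Sigma$, and also in the local parameter at each band edge. It is unimodular on $\Sigma$ and positive on $G_0$. Each $\mu_j(x)$ or $\mu_j(x')$ inside a gap contributes a simple zero or pole, and there are no others. By \eqref{g}, $\log|Z|+2rL$ is bounded near infinity. The maximum principle now gives
$$Z=\exp i\Big(2rk+\sum_j\big(\pm\beta_{\mu_j(x)}\pm\beta_{\mu_j(x')}\big)\Big).$$
Taking the square root that is positive on $G_0$, we get $\mathcal G(x,x';E+i0)=iAe^{irk}$ on $\Sigma$. Stone's formula yields \eqref{kernel}.

\medskip
The last lemma is a version of the finite-band approximation of Sodin and Yuditskii \cite{SY}.

\begin{lemma}\label{approx}
Assume \eqref{H}, and let $\Sigma_m=[0,\infty)\setminus\bigcup_{1\le j\le m}G_j$. Every $V\in\cR(\Sigma)$ is a weak-$*$ limit of uniformly bounded potentials in $\cR(\Sigma_m)$.
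\end{lemma}

\begin{proof}
Let $g_m$ be the product \eqref{g} at $x=0$, truncated at $j=m$. The Herglotz measures of $-1/g_m$ converge vaguely to that of $-1/g$. By \eqref{factor}, their densities on $\Sigma_m$ are $O(Ew^{(m)})$. These are locally bounded in $L^{3/2}$, uniformly in $m$, because the edge regions satisfy $\sum W^{3/2}d\lesssim\sum w_j^{3/2}\ell_j\lesssim1$. Their atoms at $\mu_j$ converge as $m\to\infty$ and have mass $O(a_jw_j\gamma_j)$, where $\sum w_j\gamma_j\lesssim1$.

Hence the singular part of the measure of $-1/g=m_++m_-$ consists only of the atoms at those $\mu_j$ that lie inside gaps. Each atom belongs to exactly one of $m_\pm$, since $\mu_j$ is not an eigenvalue of $H$. This defines signs $s_j$. The absolutely continuous parts of the measures of $m_\pm$ coincide, because $V$ is reflectionless. Together with the asymptotics at $-\infty$, this proves \eqref{weyl} for $V$.

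By dominated convergence, the potentials in $\cR(\Sigma_m)$ with data $(\mu_j,s_j)_{j\le m}$ have Weyl functions converging to $m_\pm$.
\end{proof}

\end{document}
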